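\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\KL}{{\rm KL}}

\begin{document}

\title{Optimal Selection of Time-Frequency Clusters for Burst Gravitational Wave Searches with Spike Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sensitive a burst search can be when it must reject spike noise of every amplitude. The background is Gaussian, and the families of bursts and spikes are arbitrary. Suppose that each spike may pass with probability at most $e^{-L}$, and that each burst must pass with probability at least $\beta$. We prove that the smallest detectable amplitude lies between $1-\sqrt{\log(1/\beta)/L}$ and $1+\sqrt{\log(1/(1-\beta))/L}$ times the amplitude at which a relative entropy between the two families reaches $L$. There is no dependence on the number of pixels or waveforms, and both constants are best possible. For time-frequency (TF) clusters we give an asymptotically optimal statistic in closed form. For a model of repeated pulses, it improves by an arbitrarily large factor on every selection that gates the spike or uses only the powers of non-overlapping pixels. All results are analytic.
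\end{abstract}

\maketitle

\section{Introduction}

A core-collapse burst typically consists of a sharp pulse followed by ringing (type I) or by further pulses (type II) \cite{DFM}. Interferometers also produce short pulses of their own. With no exact template available, a search has to separate the two by their general shape.

Honda, Yamagishi, Kanda and the TAMA collaboration \cite{Honda} did this by cutting on the moments of TF clusters. They reported about 50\% efficiency for type I waveforms at $h_{rss}\sim2\times10^{-19}$, and a reduction of loud spikes by more than a factor of ten. This leaves open how much better another selection could be, and whether rejection can be guaranteed for every spike.

We answer both questions for Gaussian noise with added spikes. Theorem~\ref{th:limit} locates the sensitivity limit for any burst family and any spike family, and gives a selection that reaches it up to a factor tending to one. Theorem~\ref{th:cluster} makes the selection explicit for TF clusters. Theorem~\ref{th:gain} proves a strict gain over gating and over pixel-power clustering.

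Excess power is optimal for a known TF window in Gaussian noise \cite{Anderson}. Cluster searches \cite{Sylvestre,cWB} now reject spikes with trained classifiers \cite{XGB,O4}, whose performance is measured with injections and background data. Analytic treatments of spikes project them out \cite{Scharf,Zackay} or build a $\chi^2$ test for a given spike model \cite{Joshi}. In statistics, sharp detection thresholds are known for particular signal classes \cite{Ingster,ACD}. The general minimax risk is a total variation distance between convex hulls \cite{LRR}, which is rarely computable, and finite-sample bounds through R\'enyi divergences are given in \cite{VE}.

We build on two ideas. The first is that relative entropy gives the best worst-case \emph{mean} of a suitably normalized score \cite{GHK,RLRR}. In general such a mean implies no bound on efficiency \cite{Forre}. The second is the smoothing method of Liu, van Handel and Verd\'u \cite{LvHV}, who used reverse hypercontractivity to prove impossibility results. Our step is to combine forward and reverse hypercontractivity so that smoothing also \emph{constructs} a selection, valid for all spike amplitudes at once. To our knowledge the resulting two-sided bound is new.

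\section{Data model and preprocess}

\subsection{Bursts and spikes}

After line removal and whitening, one analysis window is a vector $x=m+Z\in\mathbb R^n$, where $Z$ is standard Gaussian. We write $P_m$ for the law of $x$ and for its density, and $E_m$ for the expectation. The norm $\|m\|$ is the matched-filter signal-to-noise ratio (SNR).

The \emph{burst family} is any nonempty compact set $B\subset\mathbb R^n$. A burst of amplitude $a$ has $m\in aB$. For example, $B$ may be a numerical catalogue with all time shifts, or all normalized waveforms whose sonogram moments satisfy given cuts. It may also contain a range of amplitudes.

The \emph{spike family} is any closed cone $G\subset\mathbb R^n$. Thus $g\in G$ implies $tg\in G$ for all $t\ge0$, and $g=0$ is pure Gaussian noise. No distribution of shapes or amplitudes is assumed. A detector network is covered by stacking its data into $x$.

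\subsection{Measures of performance}

A \emph{selection} is a measurable function $\phi:\mathbb R^n\to[0,1]$, the probability of accepting the window. Every pipeline acting on $x$ is a selection, including trained ones. Its \emph{leak} is $\sup_{g\in G}E_g\phi$, and its \emph{efficiency} at amplitude $a$ is $\inf_{m\in aB}E_m\phi$.

Let $a_\beta(L)$ be the infimum of the amplitudes at which some selection has leak at most $e^{-L}$ and efficiency at least $\beta$. Throughout, $e^{-L}<\beta<1$, logarithms are natural, $\inf\emptyset=\infty$, and
\[
M=\log\frac1{1-\beta},\qquad M'=\log\frac1\beta .
\]

For a probability measure $\pi$, put $P_\pi=\int P_m\,\pi(\rmd m)$, and let $\KL(P\|Q)=\int P\log(P/Q)$. Define
\begin{equation}\label{eq:D}
D(a)=\inf_{\pi,\nu}\KL(P_\pi\|P_\nu),\qquad a_*(L)=\inf\{a>0:D(a)\ge L\},
\end{equation}
where $\pi$ ranges over probability measures on $aB$ and $\nu$ over those on $G$. This minimization is convex. The function $D$ is nondecreasing. Indeed, for $r<1$, replacing $x$ by $rx+\sqrt{1-r^2}Z'$ with fresh noise $Z'$ multiplies all means by $r$ and cannot increase $\KL$.

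\subsection{Smoothing}

For $\lambda>1$ and a measurable function $u\ge0$, define
\[
Tu(x)=E\,u\!\left(x/\lambda+\sqrt{1-\lambda^{-2}}\,Z'\right).
\]
Write $\|u\|_{p,m}=(E_mu^p)^{1/p}$ for $p\ne0$, and $\|u\|_{0,m}=\exp E_m\log u$. If $q-1=\lambda^2(p-1)$, then
\begin{eqnarray}
\|Tu\|_{q,\lambda m}\le\|u\|_{p,m}&\qquad&(p\ge1),\label{eq:fwd}\\
\|Tu\|_{q,\lambda m}\ge\|u\|_{p,m}&\qquad&(p<1).\label{eq:rev}
\end{eqnarray}
For $m=0$ these are the Gaussian hypercontractive inequalities of Nelson \cite{Nelson} and Borell \cite{Borell}; see also \cite{MOS}. The general case follows by applying them to $u(m+\cdot)$, because $(Tu)(\lambda m+z)=T[u(m+\cdot)](z)$. The operator $T$ does not depend on $m$, so one smoothing serves all bursts and all spikes.

\section{Scores for clusters in the time-frequency domain}

We call a function $f$ a \emph{score} for $G$ if $E_ge^f\le1$ for every $g\in G$. In the language of \cite{GHK}, $e^f$ is an e-variable. By Markov's inequality, the cut $f\ge L$ has leak at most $e^{-L}$. We first find a score with a large mean on bursts, and then control its lower tail.

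\subsection{The score with the largest mean}

The following duality is known in greater generality \cite{GHK,RLRR}. We prove the form that we need.

\begin{lemma}\label{lem:dual}
(a) If a score satisfies $f\le C(1+\|x\|^2)$ and $E_mf\ge\delta$ for all $m\in aB$, then $D(a)\ge\delta$.

(b) There is a score with $|f|\le C(1+\|x\|^2)$ and $E_mf\ge D(a)$ for all $m\in aB$.
\end{lemma}

\proof
(a) For any $\pi$ and $\nu$, Jensen's inequality gives
\[
\int P_\pi f-\KL(P_\pi\|P_\nu)=\int P_\pi\log\frac{e^fP_\nu}{P_\pi}\le\log\int P_\nu e^f\le0 .
\]

(b) Allow $\nu$ to have mass at most one. The pairs $(\pi,\nu)$ then form a compact set in the vague topology, and $P_\pi(x)$ and $P_\nu(x)$ are continuous on it for each $x$. Since $aB$ is bounded, $C^{-1}e^{-\|x\|^2}\le P_\pi(x)\le Ce^{-\|x\|^2/4}$ uniformly in $\pi$. Hence $\int P_\pi\log P_\pi$ is continuous. Since $P_\nu\le1$, Fatou's lemma shows that $\int P_\pi\log(1/P_\nu)$ is lower semicontinuous.

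A minimizing pair $(\pi,\nu)$ therefore exists. The minimum is finite, so $\nu\neq0$. Moreover $\nu$ has mass one, since otherwise rescaling would lower the value. Put $f=\log(P_\pi/P_\nu)$. Every Gaussian mixture density lies between a positive multiple of $e^{-\|x\|^2}$ and $1$, so $f$ has the stated growth.

Replacing $\nu$ by $(1-t)\nu+t\delta_g$ cannot lower the value, so
\[
\int P_\pi\,t^{-1}\log\left[1+t(P_g/P_\nu-1)\right]\le0 .
\]
For $t\le1/2$ the factor multiplying $P_\pi$ is at least $-2\log2$, and it increases to $P_g/P_\nu-1$ as $t\downarrow0$. Monotone convergence gives $E_ge^f\le1$.

Finally, replace $\pi$ by $(1-t)\pi+t\delta_m$. The density bounds allow differentiation under the integral. The derivative at $t=0$ is $E_mf-D(a)$, and it must be nonnegative.
\qed

\subsection{From the mean to the efficiency}

\begin{lemma}\label{lem:smooth}
Let $f$ be a score for $G$ with $|f|\le C(1+\|x\|^2)$. For $1\le w<\lambda^2$ put
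\begin{equation}\label{eq:Lambda}
p=\frac{\lambda^2-1}{\lambda^2-w},\qquad \Lambda=wp\,\log T\!\left(e^{f/p}\right).
\end{equation}
Then $\Lambda$ is a score for $G$. Whenever $E_mf\ge\delta$,
\begin{equation}\label{eq:miss}
P_{\lambda m}(\Lambda<L)\le\exp\left[-(\lambda^2-w)(\delta-L/w)\right].
\end{equation}
In particular, for $w=\lambda$ and $\delta=L$ the bound is $\exp[-(\lambda-1)^2L]$.
\end{lemma}

\proof
Put $u=e^{f/p}$ and $q=wp$. Then $p\ge1$ and $q-1=\lambda^2(p-1)$. If $g\in G$, then $g/\lambda\in G$, and \eref{eq:fwd} gives
\[
E_ge^\Lambda=\|Tu\|_{q,g}^q\le\left(E_{g/\lambda}e^f\right)^{w}\le1 .
\]
Next apply \eref{eq:rev} with the exponents $0$ and $1-\lambda^2$. It gives $\|Tu\|_{1-\lambda^2,\lambda m}\ge e^{\delta/p}$. Raising this to the negative power $1-\lambda^2=-p(\lambda^2-w)$ yields
\[
E_{\lambda m}\exp\left[-(\lambda^2-w)\Lambda/w\right]\le\exp\left[-(\lambda^2-w)\delta\right].
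\]
Markov's inequality now gives \eref{eq:miss}.
\qed

\subsection{Characteristic parameters of a cluster}\label{sec:par}

For an explicit construction we regard $x$ as a complex vector whose real and imaginary parts have unit noise variance. Multiplication by $\rmi$ is a phase shift of $90^\circ$.

A cluster of pixels defines the complex subspace $V$ spanned by its windowed Fourier atoms. The windows may overlap, as in \cite{Honda}. Spikes of a given duration and position span a complex subspace $U$ after whitening. We assume $V\cap U=\{0\}$. Otherwise some burst in $V$ is itself a spike, and no selection can separate the two.

Let $\Pi$ be the orthogonal projector onto $U$, and let $k=\dim V$. Choose an orthonormal basis $e_1,\dots,e_k$ of $V$ with $\langle e_i,\Pi e_j\rangle=c_i\delta_{ij}$. The \emph{overlaps} $c_i\in[0,1)$ measure how spike-like each mode is. The vectors $\Pi e_i$ are mutually orthogonal, and so are the vectors $(1-\Pi)e_i$. The amplitudes of mode $i$ inside and outside the spike space are
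\[
z_i=\frac{\langle\Pi e_i,x\rangle}{\sqrt{c_i}},\qquad y_i=\frac{\langle(1-\Pi)e_i,x\rangle}{\sqrt{1-c_i}},
\]
with $z_i=0$ if $c_i=0$. Define
\begin{eqnarray}
d(v,c)=(1-c)v-\log\frac{1+v}{1+cv},\\
\Delta(\rho)=\min\Big\{\sum_id(v_i,c_i):\ v_i\ge0,\ 2\sum_iv_i=\rho^2\Big\}.\label{eq:Delta}
\end{eqnarray}
The function $d$ is nonincreasing in $c$. Its derivative in $v$ is
\[
d'(v,c)=(1-c)\left[1-\frac1{(1+v)(1+cv)}\right],
\]
which vanishes at $v=0$ and is increasing and concave. Three facts follow.
\begin{itemize}
\item The minimizer in \eref{eq:Delta} satisfies $d'(v_i,c_i)=\mu$ for all $i$, with a common $\mu>0$. This is a water-filling rule of the kind familiar from \cite{Ingster}.
\item We have $vd'\le2d$, and hence $\mu\rho^2/2\le2\Delta(\rho)$.
\item $\Delta$ is convex in $\rho^2$ and increases from $0$ to $\infty$. Its inverse $\rho(\ell)$ therefore satisfies $\rho(\ell')/\rho(\ell)\le\sqrt{\ell'/\ell}$ for $\ell'\ge\ell$.
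\end{itemize}

With the minimizing $v_i$, set $s_i=(1+v_i)/(1+c_iv_i)$ and $b_i=v_i\sqrt{c_i(1-c_i)}/(1+c_iv_i)$. The \emph{cluster score} is
\begin{equation}\label{eq:f}
f(x)=\sum_i\left[\frac{|y_i|^2}2-\frac{|y_i-b_iz_i|^2}{2s_i}-\log s_i\right].
\end{equation}
The spike-like part $z_i$ is used to predict the remaining part $y_i$, and the score rewards a correct prediction.

\begin{lemma}\label{lem:cluster}
The function \eref{eq:f} is a score for $U$, and for every $h\in V$
\begin{equation}\label{eq:mean}
E_hf=\Delta(\rho)+\mu\left(\|h\|^2-\rho^2\right)/2 .
\end{equation}
If $\Delta=\Delta(\rho)\ge1/2$, there are probability measures $\pi$ on $\{h\in V:\rho^2\le\|h\|^2\le2\rho^2\}$ and $\nu$ on $U$ with
\begin{equation}\label{eq:upper}
\KL(P_\pi\|P_\nu)\le\Delta+\log(24\Delta).
\end{equation}
\end{lemma}

\proof
Let $\gamma$ be the law of $h=\sum_i\theta_ie_i$, where the $\theta_i$ are independent centred complex Gaussians of variance $v_i$ per real component. Under $P_\gamma$, given $\Pi x$, the $y_i$ are independent with mean $b_iz_i$ and variance $s_i$ per component. Thus $e^f$ is the conditional density of $(1-\Pi)x$ given $\Pi x$, divided by the pure-noise density. For $g\in U$, the vector $(1-\Pi)x$ is pure noise independent of $\Pi x$. Hence $E_ge^f=1$.

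For a fixed $h=\sum_i\theta_ie_i$ we have
\begin{eqnarray*}
E_h|y_i|^2=(1-c_i)|\theta_i|^2+2,\\
E_h|y_i-b_iz_i|^2=\frac{(1-c_i)|\theta_i|^2}{(1+c_iv_i)^2}+2(1+b_i^2).
\end{eqnarray*}
The $i$th term of \eref{eq:f} therefore has mean $d(v_i,c_i)+d'(v_i,c_i)(|\theta_i|^2/2-v_i)$. Summing gives \eref{eq:mean}.

Under $\gamma$, the energy $\|h\|^2$ is a sum of independent exponential variables and has mean $\rho^2$. Its density is log-concave, and so is its tail $F(t)=\gamma(\|h\|^2>t)$. A log-concave law puts mass at least $1/e$ on each side of its mean \cite{LV}, so $\sigma=F(\rho^2)$ lies in $[1/e,1-1/e]$. Put $\epsilon=1/(2\Delta)\le1$. Since $F(0)=1$, log-concavity gives $F((1+\epsilon)\rho^2)\le\sigma^{1+\epsilon}$. The event $H=\{\rho^2<\|h\|^2\le(1+\epsilon)\rho^2\}$ thus satisfies
\[
\gamma(H)\ge\sigma(1-\sigma^\epsilon)\ge\epsilon\sigma(1-\sigma)\ge0.23\,\epsilon .
\]

Let $\pi$ be $\gamma$ conditioned on $H$, and let $\nu$ be the law of $\Pi h$ under $\pi$. Then $\Pi x$ has the same law under $P_\pi$ and $P_\nu$. Consequently $\KL(P_\pi\|P_\nu)$ equals $\int P_\pi f$ plus the conditional relative entropy of $P_\pi$ with respect to $P_\gamma$ given $\Pi x$. By the chain rule, the latter is at most $\KL(P_\pi\|P_\gamma)\le\log(1/\gamma(H))$. By \eref{eq:mean},
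\[
\int P_\pi f\le\Delta+\epsilon\mu\rho^2/2\le\Delta+1 .
\]
Since $2e/0.23<24$, this proves \eref{eq:upper}.
\qed

Write $f=\frac12x^\dagger Ax-\sum_i\log s_i$, where $A$ is Hermitian and $A\le I$. For $w=\lambda$ we have $p=1+1/\lambda$, and \eref{eq:Lambda} is a Gaussian integral:
\begin{equation}\label{eq:closed}
\fl\quad\Lambda=\frac12x^\dagger A\left[\lambda I-(\lambda-1)A\right]^{-1}x-(1+\lambda)\log\det\left[I-(1-\lambda^{-1})A\right]-\lambda\sum_i\log s_i .
\end{equation}
In the coordinates $(z_i,y_i)$, the matrix $A$ consists of blocks of size at most two.

\section{Event selection criteria}

For general $B$ and $G$, we smooth the score of Lemma~\ref{lem:dual}(b) and accept the window if $\Lambda\ge L$.

For the explicit version, fix $N$ candidate clusters $K$ with spaces $V_K$, and $J$ spike positions $j$ with spaces $U_j$. Assume $V_K\cap U_j=\{0\}$ for all pairs, and take
\begin{equation}\label{eq:families}
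B=\bigcup_K\{h\in V_K:1\le\|h\|^2\le2\},\qquad G=\bigcup_jU_j .
\end{equation}
Table~\ref{tab} gives the criterion. It asks for one cluster that no spike position can explain.

\begin{table}[h]
\caption{\label{tab}Selection criterion for TF clusters.}
\begin{center}
\begin{tabular}{lll}
\br
parameter & meaning & value\\
\mr
$L_+$ & threshold & $L+\log N$\\
$\lambda$ & smoothing strength & $1+\sqrt{(M+\log J)/L_+}$\\
$\rho_{K,j}(L_+)$ & design SNR & solution of $\Delta(\rho)=L_+$ for $(V_K,U_j)$\\
$\Lambda_{K,j}$ & smoothed score & equation \eref{eq:closed} at the design SNR\\
\mr
\multicolumn{3}{l}{Accept the window if $\max_K\min_j\Lambda_{K,j}\ge L_+$.}\\
\br
\end{tabular}
\end{center}
\end{table}

\subsection{Efficiency for bursts}

\begin{theorem}\label{th:limit}
For every dimension, every burst family $B$ and every spike family $G$,
\begin{equation}\label{eq:main}
\left(1-\sqrt{M'/L}\right)a_*(L)\ \le\ a_\beta(L)\ \le\ \left(1+\sqrt{M/L}\right)a_*(L).
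\end{equation}
The upper bound is achieved by smoothed scores \eref{eq:Lambda}. Neither square root can be multiplied by a constant smaller than one.
\end{theorem}

\proof
\textit{Upper bound.} Suppose $D(a)\ge L$, and take $f$ from Lemma~\ref{lem:dual}(b). Apply Lemma~\ref{lem:smooth} with $w=\lambda=1+\sqrt{M/L}$. The cut $\Lambda\ge L$ has leak at most $e^{-L}$. It misses each burst in $\lambda aB$ with probability at most $e^{-M}=1-\beta$. Now take the infimum over $a$.

\textit{Lower bound.} Let $\phi$ have leak at most $e^{-L}$ and efficiency at least $\beta$ at amplitude $a$. Define $\lambda>1$ by $1-1/\lambda=\sqrt{M'/L}$. Put $p=1+1/\lambda$ and $q=1+\lambda$, so that $q-1=\lambda^2(p-1)$. Consider
\[
f=q\left(\log T\phi+L/p\right),
\]
which is bounded above. Since $\phi^p\le\phi$, inequality \eref{eq:fwd} gives, for $g\in G$,
\[
E_ge^f\le e^{qL/p}\left(E_{g/\lambda}\phi\right)^{q/p}\le1 .
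\]
So $f$ is a score.

Next, as in \cite{LvHV}, apply \eref{eq:rev} with the exponents $p'=1-\lambda^{-2}$ and $0$. Since $\phi^{p'}\ge\phi$, every $m\in aB$ satisfies
\[
E_{\lambda m}\log T\phi\ge\frac{\log E_m\phi}{p'}\ge-\frac{M'}{1-\lambda^{-2}}=-\frac{\lambda-1}{\lambda+1}L .
\]
Therefore $E_{\lambda m}f\ge-(\lambda-1)L+\lambda L=L$. Lemma~\ref{lem:dual}(a) gives $D(\lambda a)\ge L$, that is, $a\ge a_*(L)/\lambda$.

\textit{Constants.} Take $G=\{0\}$ and a single waveform of unit norm. Then $a_*=\sqrt{2L}$. By the Neyman--Pearson lemma, $a_\beta=\Phi^{-1}(1-e^{-L})+\Phi^{-1}(\beta)$, where $\Phi$ is the normal distribution function. Let $L\to\infty$ with $0<\kappa<1$ fixed. The ratio $a_\beta/a_*$ tends to $1+\sqrt\kappa$ if $M=\kappa L$, and to $1-\sqrt\kappa$ if $M'=\kappa L$.
\qed

Thus $a_\beta/a_*\to1$ as $L\to\infty$ at fixed efficiency, uniformly over all families.

The limit has a simple meaning when $G=\{0\}$ and the waveforms have unit norm. In that case $\KL(P_\pi\|P_0)=a^2/2-I(m;x)$, where $I$ is the mutual information. Hence $D(a)=a^2/2-\mathcal C(a)$, where $\mathcal C(a)$ is the Shannon capacity of the Gaussian channel with inputs in $aB$. Not knowing the waveform raises the required SNR$^2$ by twice this capacity.

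For a sense of scale, \cite{Honda} analysed $1.26\times10^5$ s of data with a step of 0.8 ms. With one window per step, $L=18.9$ gives fewer than one expected false event. For $\beta=1/2$, \eref{eq:main} then gives $0.80\,a_*\le a_{1/2}\le1.20\,a_*$. No selection with the same guarantees can beat the smoothed score by a factor of 1.48 in amplitude, whatever the families are.

\begin{theorem}\label{th:cluster}
For the families \eref{eq:families}, put $R(\ell)=\max_{K,j}\rho_{K,j}(\ell)$, and suppose $L_-=L-\log(24L)\ge1/2$ and $L\ge1$.

(a) The criterion of table~\ref{tab} has leak at most $e^{-L}$. It accepts every $h\in\bigcup_KV_K$ with $\|h\|\ge\lambda R(L_+)$ with probability at least $\beta$.

(b) Any selection with leak at most $e^{-L}$ and efficiency at least $\beta$ at amplitude $a$ has $a\ge(1-\sqrt{M'/L})\,R(L_-)$.

The ratio of the two amplitudes is at most $\lambda\sqrt{L_+/L_-}\,/(1-\sqrt{M'/L})$. For fixed $\beta$ it tends to one as $L\to\infty$ with $\log(NJ)=o(L)$, uniformly in the cluster sizes and overlaps.
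\end{theorem}

\proof
(a) Suppose the spike lies in $U_j$. Acceptance requires $\Lambda_{K,j}\ge L_+$ for some $K$. Each $\Lambda_{K,j}$ is a score for $U_j$ by Lemmas~\ref{lem:smooth} and~\ref{lem:cluster}. The probability of acceptance is thus at most $Ne^{-L_+}=e^{-L}$.

Now let $h\in V_K$ with $\|h\|\ge\lambda R(L_+)$. By \eref{eq:mean}, the unsmoothed scores satisfy $E_{h/\lambda}f_{K,j}\ge L_+$ for every $j$. Lemma~\ref{lem:smooth} gives $P_h(\Lambda_{K,j}<L_+)\le e^{-M}/J$. Summing over $j$ proves the claim.

(b) Apply \eref{eq:upper} to the pair that attains $R(L_-)$. This gives
\[
D(R(L_-))\le L_-+\log(24L_-)<L .
\]
Since $D$ is nondecreasing, $a_*(L)\ge R(L_-)$, and Theorem~\ref{th:limit} applies. The bound on the ratio follows from $R(L_+)/R(L_-)\le\sqrt{L_+/L_-}$.
\qed

As an illustration, take one cluster with $k=32$ modes, roughly 25 ms by 1250 Hz. Take $J=500$ spike positions, and suppose that all overlaps are at most $1/2$. Convexity gives $\Delta(\sqrt{128})\ge32\,d(2,1/2)>19$. For $L=18.9$ and $\beta=1/2$ we have $\lambda<1.605$. So every waveform in the cluster with SNR at least 18.2 is accepted at least half of the time. Every spike in $G$, however loud, passes with probability below $7\times10^{-9}$.

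\subsection{Spike reduction}

If only louder bursts are sought, the leak can be made to fall as a Gaussian function of their amplitude.

\begin{corollary}
Let $D=D(a)>0$ and $(\lambda-1/\lambda)\sqrt D\ge\sqrt M$. At amplitude $\lambda a$ there is a smoothed score with efficiency at least $\beta$ and leak at most
\[
\exp\left[-\left(\lambda\sqrt D-\sqrt M\right)^2\right].
\]
\end{corollary}

\proof
Put $L=(\lambda\sqrt D-\sqrt M)^2$ and $w=\lambda\sqrt{L/D}$. The hypothesis gives $1\le w<\lambda^2$. Use the score of Lemma~\ref{lem:dual}(b). With $\delta=D$, the exponent in \eref{eq:miss} is $-(\lambda\sqrt D-\sqrt L)^2=-M$.
\qed

This is the Chernoff bound for a matched filter of SNR $\lambda\sqrt{2D}$ in purely Gaussian noise. Here it holds with unknown waveforms and spikes of unlimited amplitude.

The usual ways of rejecting spikes can cost much more sensitivity. We show this in a model of type II bursts. Divide a window of $O(k)$ complex samples into non-overlapping chunks of $k$ samples, and apply a unitary FFT to each chunk. A burst is an arbitrary pulse in one given chunk, followed by a scaled copy in a given later chunk. The first pulse carries a fraction $c\in[1/2,1)$ of the energy. The pixel amplitudes of the burst in the two chunks are thus $\sqrt c\,\theta_i$ and $\sqrt{1-c}\,\theta_i$. These waveforms form the single space $V$ in \eref{eq:families}. A spike is any waveform on $k$ consecutive samples, at any position.

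Call a selection \emph{phase-blind} if it is unchanged when the pixels of the first chunk are multiplied by arbitrary separate phase factors. This includes every function of the pixel powers, so it covers all thresholds, connection rules, moment cuts and classifiers applied to this sonogram. It also includes every selection that gates or projects out the first chunk.

\begin{theorem}\label{th:gain}
Fix $c$ and $\beta$, and let $L\to\infty$ with $k/L\to\infty$ and $\log k=o(L)$. The optimal amplitude is
\[
a_\beta(L)=(1+o(1))\left[\frac{8kL}{1-c^2}\right]^{1/4},
\]
and the criterion of table~\ref{tab} attains it. Every phase-blind selection with the same leak and efficiency needs an amplitude larger by at least the factor
\[
(1-o(1))\left(\frac{1+c}{1-c}\right)^{1/4}.
\]
\end{theorem}

\proof
In the time domain, $V$ has an orthonormal basis in which each vector occupies one sample of the first pulse and the matching sample of the second. A spike covers at most one of these two samples. Hence all overlaps lie in $\{0,1-c,c\}$, and they all equal $c$ when the spike covers the first chunk. It follows that $R(\ell)$ solves $k\,d(R^2/2k,c)=\ell$. As $v\to0$, we have $d(v,c)\sim(1-c^2)v^2/2$. Since $N=1$ and $J=O(k)$, Theorem~\ref{th:cluster} gives the first claim.

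The noise is invariant under phase rotations. So a phase-blind selection with efficiency $\beta$ on $aB$ also has efficiency at least $\beta$ on $aB'$. Here $B'$ consists of the waveforms with pixel amplitudes $\sqrt{c/k}\,e^{\rmi\varphi_i}$ in the first chunk and $\sqrt{(1-c)/k}\,e^{\rmi\psi_i}$ in the second, with all phases free.

Let $\pi$ make these phases independent and uniform, and let $\nu$ be the law of the first pulse alone. The two chunks are independent under both $P_\pi$ and $P_\nu$, and the first has the same law under both. Therefore $\KL(P_\pi\|P_\nu)=kE_0[\xi\log\xi]$, where $\xi$ is the likelihood ratio of one pixel in the second chunk.

Put $t=(1-c)a^2/2k$. Jensen's inequality gives $\xi\ge e^{-t}$. Averaging over two independent phases gives $E_0\xi^2=I_0(2t)$, where $I_0$ is the modified Bessel function. By Taylor's theorem, $\xi\log\xi-\xi+1\le(\xi-1)^2/(2\min(1,\xi))$. Hence the function \eref{eq:D} for $B'$ satisfies
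\[
D'(a)\le\frac k2\,e^t\left[I_0(2t)-1\right]=(1+o(1))\frac{kt^2}2\qquad(t\to0).
\]
Fix $0<\epsilon<1$ and take $a^4=(1-\epsilon)\,8kL/(1-c)^2$. Then $t\to0$ and $D'(a)\le(1-\epsilon+o(1))L$. Apply the lower bound of Theorem~\ref{th:limit} to $B'$ and let $\epsilon\to0$. The required amplitude is at least $(1-o(1))[8kL/(1-c)^2]^{1/4}$. Dividing by the optimum gives the stated factor.
\qed

The factor is unbounded as $c\to1$. If the second pulse has one third of the amplitude of the first, then $c=0.9$. The limiting gain is then about 2.1 in distance and 9.1 in volume.

\section{Summary and future plan}

We have replaced empirical cuts on cluster shape by a score with a guaranteed leak for every spike in a prescribed family. Its sensitivity is within the factors in \eref{eq:main} of the best that any search can achieve. For TF clusters the score is a quadratic form, whose cross terms use the spike-like part of an event as a phase reference for the rest. Gating and pixel powers discard this information.

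The results have the following limits.
\begin{itemize}
\item They are worst-case statements for a known noise spectrum and a prescribed spike family. We analysed no data, so the measured $h_{rss}$ of \cite{Honda} is not revised, and our leak bounds are not measurements of real spike reduction.
\item A burst that coincides with a spike is covered only if their sum is included in $B$.
\item The score of Theorem~\ref{th:limit} may be expensive to compute. The closed form is proved optimal only for $\log(NJ)=o(L)$, which excludes a scan over all connected shapes with $L$ or more pixels.
\item Theorem~\ref{th:gain} is asymptotic and concerns non-overlapping chunks. The overlapping sonogram of \cite{Honda} is subject to the lower bounds of Theorems~\ref{th:limit} and~\ref{th:cluster}, but we have not proved a strict gain over it.
\end{itemize}

Section~\ref{sec:par} uses only the span of the atoms, so it applies unchanged to wavelets and to several resolutions at once. The next step is to compute the overlaps $c_i$ for measured spike families and to test table~\ref{tab} with injections.

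\section*{References}
\begin{thebibliography}{99}
\bibitem{DFM} Dimmelmeier H, Font J A and M\"uller E 2002 \textit{Astron. Astrophys.} \textbf{393} 523
\bibitem{Honda} Honda R, Yamagishi S, Kanda N and the TAMA collaboration 2008 Time-frequency clustering for burst gravitational waves search in TAMA300 data, arXiv preprint (April 2008)
\bibitem{Anderson} Anderson W G, Brady P R, Creighton J D E and Flanagan \'E \'E 2001 \textit{Phys. Rev. D} \textbf{63} 042003
\bibitem{Sylvestre} Sylvestre J 2002 \textit{Phys. Rev. D} \textbf{66} 102004
\bibitem{cWB} Klimenko S \textit{et al} 2016 \textit{Phys. Rev. D} \textbf{93} 042004
\bibitem{XGB} Szczepa\'nczyk M J \textit{et al} 2022 Search for gravitational-wave bursts in the third Advanced LIGO-Virgo run with coherent WaveBurst enhanced by machine learning, arXiv:2210.01754
\bibitem{O4} LIGO-Virgo-KAGRA Collaboration 2025 All-sky search for short gravitational-wave bursts in the first part of the fourth LIGO-Virgo-KAGRA observing run, arXiv:2507.12374
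\bibitem{Scharf} Scharf L L and Friedlander B 1994 \textit{IEEE Trans. Signal Process.} \textbf{42} 2146
\bibitem{Zackay} Zackay B, Venumadhav T, Roulet J, Dai L and Zaldarriaga M 2019 Detecting gravitational waves in data with non-Gaussian noise, arXiv:1908.05644
\bibitem{Joshi} Joshi P, Dhurkunde R, Dhurandhar S and Bose S 2020 An optimal $\chi^2$ discriminator against modelled noise-transients in interferometric data in searches for binary black-hole mergers, arXiv:2006.12901
\bibitem{Ingster} Ingster Yu I and Suslina I A 2003 \textit{Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (New York: Springer)
\bibitem{ACD} Arias-Castro E, Cand\`es E J and Durand A 2011 \textit{Ann. Statist.} \textbf{39} 278
\bibitem{LRR} Larsson M, Ruf J and Ramdas A 2026 A complete characterization of testable hypotheses, arXiv:2601.05217 (extending a theorem of Kraft and Le Cam)
\bibitem{VE} Vera-Sig\"uenza E and Esposito A R 2026 Finite sample bounds for composite hypothesis testing, arXiv:2608.28068
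\bibitem{GHK} Gr\"unwald P, de Heide R and Koolen W 2024 Safe testing \textit{J. R. Stat. Soc. B} \textbf{86} 1091
\bibitem{RLRR} Ram A, Larsson M, Ruf J and Ramdas A 2026 Strong duality for the GROW criterion, arXiv:2606.24768
\bibitem{Forre} Forr\'e P 2026 The type-II error of test supermartingales: e-power versus the Chernoff-Stein exponent, arXiv:2609.27765
\bibitem{LvHV} Liu J, van Handel R and Verd\'u S 2018 Second-order converses via reverse hypercontractivity, arXiv:1812.10129
\bibitem{Nelson} Nelson E 1973 \textit{J. Funct. Anal.} \textbf{12} 211
\bibitem{Borell} Borell C 1982 \textit{Math. Z.} \textbf{180} 225
\bibitem{MOS} Mossel E, Oleszkiewicz K and Sen A 2013 \textit{Geom. Funct. Anal.} \textbf{23} 1062
\bibitem{LV} Lov\'asz L and Vempala S 2007 \textit{Random Struct. Algorithms} \textbf{30} 307
\end{thebibliography}

\end{document}
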